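\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\f{\frac}
\def\d{{\rm d}}
\def\ee{{\rm e}}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\newcommand{\gk}[2]{\langle\!\langle #1,#2\rangle\!\rangle_s}

\begin{document}

\title{Recoiling mirrors and an exact fluctuation-dissipation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brownian motion of a mirror of finite mass in a thermal bath of massless scalar particles in $(1+1)$-dimensions, without linearizing in the motion of the mirror.
Assuming that the equilibrium correlations cluster in space and that the diffusion constant $D$ exists, we show that $D=D_0\,(1+K/G_0)$ for any mass, reflectivity and internal structure.
Here $K\geq0$ is the Green-Kubo heat conductance across the mirror, $G_0$ is the quantum of thermal conductance, and $D_0=3\hbar c^2/(2\pi k_{\rm B}T)$ is the value that the linear theory gives for a perfect mirror.
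That value is therefore a universal lower bound.
We obtain the relation a second time from the steady states of a driven mirror, where we also bound the drag at all speeds.
Even a perfect mirror conducts heat, because it recoils.
For such a mirror, of mass $m$, perturbation theory gives $D/D_0=1+r-(173/90)\,r^2+\ldots$, where $r=k_{\rm B}T/(mc^2)$.
We also obtain the leading recoil correction to the mean-squared displacement through the crossover from ballistic to diffusive motion.
\end{abstract}
\maketitle

\section{Introduction}

A particle suspended in a thermal bath is slowed down and shaken by the same collisions.
The linear Langevin equation represents these effects by a friction coefficient and a random force, and the fluctuation-dissipation theorem ties the two together~\cite{callen,kubo}.
This description is meant for a heavy and slow particle.
Once recoil is retained, the noise is non-Gaussian and depends on the velocity, and the friction on a free particle differs from the friction along a prescribed path.
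Einstein's relation between the diffusion constant and the mobility survives, but it does not supply the value of either.

A mirror that scatters a massless scalar field in $(1+1)$-dimensions is a natural place to look for exact statements about this problem.
For a perfect mirror in a bath at temperature $T$, the linear theory gives the diffusion constant $D_0=3/(2\pi T)$, whatever the mass $m$.
We have two aims.
The first is to find the relation that replaces this result when the mirror is a dynamical quantum object with arbitrary mass and coupling.
We shall see that the excess of the diffusion constant over $D_0$ is exactly proportional to the heat conductance of the mirror, and hence is never negative.
The second is to use this relation to calculate the recoil corrections to the diffusion of a perfect mirror.

Let us describe how these results stand with respect to earlier work.
The radiation from a mirror on a given trajectory, and its reaction in the vacuum, were obtained in Refs.~\cite{moore,fulling,ford}.
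Thermal forces were studied in Refs.~\cite{jaekel,machado,wu,alves}.
In particular, Jaekel and Reynaud found the friction for an arbitrary reflection coefficient, with recoil neglected~\cite{jaekel}; their formula is the infinite mass case of ours.
Stargen, Kothawala and Sriramkumar established the fluctuation-dissipation theorem for the perfect mirror at finite temperature, and solved the linear Langevin equation for the mean-squared displacement at all times~\cite{stargen}.
It is their result that we extend.
Dynamical mirrors have been modeled microscopically~\cite{galley,wang}, and a heavy particle in a Luttinger liquid has been treated at weak and strong coupling~\cite{castro}.
Recent closed-time-path calculations establish fluctuation-dissipation relations at second order in the coupling for a cavity mirror~\cite{butera}, and at third order, with non-Gaussian noise, for a related oscillator model~\cite{cho}.

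Two of the ideas that we use have classical precedents.
For a particle in a one-dimensional ideal gas, there are mass-independent bounds on the diffusion constant~\cite{sinai,szasz}.
Also, heat flowing through a fluctuating piston is known to reduce the momentum that a gas delivers to it~\cite{fruleux} (see also Ref.~\cite{itami}).
To our knowledge, the exact relation for a quantum mirror, the bound that follows from it and the recoil corrections have not been obtained before.

The plan of the article is as follows.
In Sec.~\ref{sec:model}, we define the system and write down the balance of energy and momentum around the mirror.
In Sec.~\ref{sec:corr}, we derive two sum rules for the equilibrium correlation functions.
In Sec.~\ref{sec:fdt}, we use them to establish the exact fluctuation-dissipation relation, which we then rederive for a driven mirror.
Sec.~\ref{sec:ideal} deals with the diffusion of the perfect mirror, and Sec.~\ref{sec:disc} with the scope of the results.
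Four appendices contain the technical steps.

We set $c=\hbar=k_{\rm B}=1$, and write $\beta=1/T$ and $r=T/m$.
Overdots are time derivatives, and operators carry no hats.
For bookkeeping, we let the bath contain $N$ identical fields; the case treated in Ref.~\cite{stargen} is $N=1$.

\section{A recoiling mirror in a thermal bath}\label{sec:model}

\subsection{The Hamiltonian and the equilibrium state}

Let the mirror have position $z$ and momentum $p$, and let
\beq
H=\varepsilon(p)+H_\phi+H_{\rm int},\qquad \varepsilon(p)=\sqrt{m^2+p^2},
\label{eq:H}
\eeq
where $H_\phi$ is the Hamiltonian of the free massless fields.
The term $H_{\rm int}$ may depend in any way on internal variables of the mirror, and on the fields and their conjugate momenta at the points $x=z+y$ with $|y|<\ell$.
It has no other dependence on $z$ or $p$.
A simple example is $H_{\rm int}=[\int\d y\,w(y)\,\phi(z+y)]^2$ with a smooth form factor $w$, but the coupling need be neither quadratic nor weak.
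The velocity $v=\dot z=p/\varepsilon(p)$ satisfies $|v|\leq1$.

The total momentum $P=p+P_\phi$ is conserved.
If the fields are referred to the position of the mirror~\cite{llp}, the Hamiltonian becomes an operator $H(P)$ on the fields and the internal variables, with $\partial H/\partial P=v$.
The thermal average of a translation invariant observable $X$ is the infinite volume limit of
\beq
\langle X\rangle={\rm Tr}\,(\varrho X)\propto\int\d P\;{\rm tr}\left[\ee^{-\beta H(P)}X(P)\right].
\label{eq:gibbs}
\eeq
The mean-squared displacement and the diffusion constant are
\beq
\sigma_z^2(t)=\left\langle[z(t)-z(0)]^2\right\rangle,\qquad D=\lim_{t\to\infty}\f{\sigma_z^2(t)}{2t}.
\eeq

\subsection{The stress-energy tensor at finite temperature}

The right-moving and left-moving energy densities are $T_\pm=(T^{00}\pm T^{01})/2$.
Without the mirror, each has the thermal mean $e=\pi NT^2/12$, and the pressure is $2e$.
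We define
\beq
G_0=\f{\d e}{\d T}=\f{\pi NT}{6},\qquad
\eta_0=8e=4TG_0,\qquad
D_0=\f{T}{\eta_0}=\f{1}{4G_0}.
\label{eq:const}
\eeq
Thus $G_0$ is the thermal conductance of $N$ open channels.
Let $\cT_\pm=T_\pm-e$, $\cT^{00}=T^{00}-2e$ and $\cT^{01}=T^{01}$.
In the free thermal state, $\cT_+$ and $\cT_-$ are uncorrelated, and the usual formula for energy fluctuations gives
\beq
\int\d x\,\langle\cT_\pm(x)\,\cT_\pm(0)\rangle=T^2G_0.
\label{eq:static}
\eeq

The equilibrium derivation rests on two assumptions.
\begin{enumerate}
\item[(i)] The state~(\ref{eq:gibbs}) exists, has finite $\langle p^2\rangle$, and clusters in space.
By clustering we mean the following.
The equal-time cumulants of up to four factors $\cT^{0a}(z+y)$, each smoothly smeared over the length $\ell$, are bounded and integrable in the separations, uniformly in position.
They tend to their free values far from the mirror, and the means $\langle\cT^{0a}(z+y)\rangle$ are integrable in $y$.
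\item[(ii)] The limit $D$ exists and is finite. It is allowed to be zero.
\end{enumerate}
The first assumption concerns static quantities only, and says that the mirror disturbs the bath locally.
The second excludes, for example, a transparent mirror, which moves ballistically.

For later use, we recall the linear theory of the perfect mirror~\cite{jaekel,stargen}.
In the frequency domain, it reads
\beq
[Z(\omega)-i\,m\,\omega]\,\widetilde v(\omega)=\widetilde{\cal R}(\omega),\qquad
Z(\omega)=\eta_0+\f{N\omega^2}{6\pi},
\label{eq:linear}
\eeq
where the random force ${\cal R}$ has the symmetrized spectrum $\omega Z\coth(\beta\omega/2)$.
Each side of the mirror supplies half of $Z$ and half of this spectrum.
This theory gives $D=D_0$ and the relaxation rate $\gamma=\eta_0/m$.

\subsection{The balance of energy and momentum}

In this subsection, $\cT^{0a}$ is evaluated at $x=z+y$ and integrals run over all $y$.
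The free Hamiltonian generates the conservation laws
\beq
i[H_\phi,\cT^{00}]=-\partial_x\cT^{01},\qquad i[H_\phi,\cT^{01}]=-\partial_x\cT^{00}.
\label{eq:cons}
\eeq
For the kinetic energy of the mirror, we write
\beq
i[\varepsilon(p),g(x-z)]=-v\star g'(x-z).
\label{eq:star}
\eeq
The star denotes a particular ordering of the product, given in App.~\ref{app:star}.
It is linear and satisfies $v\star1=v$.

Let $\chi(y)$ be a smooth odd function that vanishes for $|y|\leq\ell$ and equals ${\rm sgn}(y)/2$ for $|y|\geq2\ell$, so that $\int\chi'=1$.
The energy current across surfaces that move with the mirror, averaged over its two sides, is $\int\chi'\,T^{01}-v\star\int\chi'\,T^{00}$.
Subtracting the work $2e\,v$ done by the equilibrium pressure leaves the heat current
\beq
q=J-\f{\eta_0}{2}\,v,\qquad
J=\int\chi'\,\cT^{01}-v\star\int\chi'\,\cT^{00}.
\label{eq:q}
\eeq

We shall relate $J$ to two quantities that are almost conserved.
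(Such quantities are a familiar tool for bounding transport coefficients~\cite{mazur,prosen}.)
Choose a smooth even function $d(y)\geq0$, with $d=0$ for $|y|\leq2\ell$ and $d'={\rm sgn}(y)$ for $|y|\geq3\ell$.
For small $s>0$, put $f(y)=\ee^{-s\,d(y)}$ and
\beq
\Pi=p+\int f\,\cT^{01},\qquad \cE=\int\chi f\,\cT^{00}.
\eeq
Since $f=1$ across the mirror, $\Pi$ translates the mirror together with all the fields to which it couples, and so commutes with $H_{\rm int}$.
Since $\chi=0$ there, $\cE$ commutes with $H_{\rm int}$ too.
Eqs.~(\ref{eq:cons}) and~(\ref{eq:star}) then give
\beq
\dot\Pi=-2s\,\cE+\rho_1,\qquad
\dot\cE=J-\f{s}{2}\,\Pi+\rho_2,
\label{eq:balance}
\eeq
where
\begin{subequations}\label{eq:rho}
\begin{align}
\rho_1&=-v\star\int f'\,\cT^{01}+\int(f'+2s\chi f)\,\cT^{00},\\
\rho_2&=-v\star\int\chi f'\,\cT^{00}+\int\left(\chi f'+\f{s}{2}f\right)\cT^{01}+\f{s}{2}\,p.
\end{align}
\end{subequations}
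These operator equations are exact, and the interaction has dropped out of them.
Note that the two functions in parentheses are of order $s$ and vanish for $|y|\geq3\ell$.

\section{Correlation functions describing the fluctuations}\label{sec:corr}

\subsection{Kubo's scalar product}

It is convenient to use the scalar product~\cite{kubo}
\beq
(A,B)=\int_0^1\d\lambda\,\left\langle\ee^{\lambda\beta H}A^\dagger\,\ee^{-\lambda\beta H}B\right\rangle,
\eeq
for which time evolution is unitary.
The integral over $P$ of $\partial_P\,{\rm tr}[\ee^{-\beta H(P)}X(P)]$ vanishes, so that $(v,X)=T\langle\partial X/\partial P\rangle$.
In particular,
\beq
(v,\Pi)=T.
\label{eq:equip}
\eeq
We introduce spectral measures through $(A,B(t))=\int\d\mu_{AB}(\omega)\,\ee^{i\omega t}$, and define
\beq
\gk{A}{B}=\f12\int_{-\infty}^\infty\d t\,\ee^{-s|t|}\,(A,B(t))
=\int\d\mu_{AB}(\omega)\,\f{s}{s^2+\omega^2}.
\label{eq:gk}
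\eeq
On Hermitian operators, this form is real, symmetric and non-negative.

Let $C_A^+(t)=\langle A\,A(t)+A(t)\,A\rangle/2$ be the symmetrized correlation function.
The measure $\mu_{AA}$ is the spectral measure of $C_A^+$ multiplied by $\tanh(\beta\omega/2)/(\beta\omega/2)$, a factor that lies between $1-\beta^2\omega^2/12$ and $1$.
Hence
\begin{subequations}\label{eq:compare}
\begin{align}
0&\leq\langle A^2\rangle-(A,A)\leq\f{\beta^2}{12}\,\langle\dot A^2\rangle,\label{eq:comparea}\\
0&\leq\int_0^\infty\d t\,\ee^{-st}\,C_A^+(t)-\gk{A}{A}\leq\f{s\beta^2}{12}\,\langle A^2\rangle.\label{eq:compareb}
\end{align}
\end{subequations}
Because $\d^2\sigma_z^2/\d t^2=2C_v^+$, the Laplace transform of $C_v^+$ is $s^2/2$ times that of $\sigma_z^2$.
Assumption~(ii) thus implies that
\beq
D(s)\equiv\gk{v}{v}\to D\quad{\rm as}\quad s\to0.
\label{eq:Ds}
\eeq

\subsection{Two sum rules}

The remainders~(\ref{eq:rho}) are not negligible by their size alone.
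However, their main parts contain a factor of $v$, which averages out over long times.
We prove in App.~\ref{app:rem} that, for $\rho=\rho_1$ or $\rho_2$ and for each fixed $\Lambda$,
\beq
\int\d\mu_{\rho\rho}=O(s),\qquad
\int_{|\omega|\leq\Lambda s}\d\mu_{\rho\rho}=o(s).
\label{eq:rem}
\eeq
Splitting the integral~(\ref{eq:gk}) at $|\omega|=\Lambda s$ gives $\gk{\rho}{\rho}\leq o(1)+O(\Lambda^{-2})$.
As $\Lambda$ is arbitrary, $\gk{\rho}{\rho}\to0$.

Consider now $I=\Pi/2-\cE$.
Apart from a contribution from $|y|<2\ell$, this operator is $\int_{y<0}f\,\cT_+-\int_{y>0}f\,\cT_-$, the momentum of the radiation that is approaching the mirror.
Eqs.~(\ref{eq:balance}) combine into
\beq
s\,I-\dot I=J+\rho_2-\rho_1/2.
\eeq
The form~(\ref{eq:gk}) of the left hand side with itself is exactly $s\,(I,I)$.
By assumption~(i) and Eq.~(\ref{eq:static}), each side of the mirror contributes $T^2G_0/(2s)$ to $\langle I^2\rangle$ at leading order, while $\langle\dot I^2\rangle$ stays bounded.
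Eq.~(\ref{eq:comparea}) then shows that $s\,(I,I)\to T^2G_0$.
The remainders drop out by the triangle inequality, and we have the first sum rule,
\beq
\lim_{s\to0}\gk{J}{J}=T^2G_0.
\label{eq:sum1}
\eeq

Next, eliminating $\cE$ from Eqs.~(\ref{eq:balance}) gives $J=(s^2\Pi-\ddot\Pi+\dot\rho_1)/(2s)-\rho_2$.
With Eq.~(\ref{eq:equip}), this leads to
\beq
\gk{v}{J}=\f{T}{2}+\f12\int\d\mu_{v\rho_1}\,\f{i\omega}{s^2+\omega^2}-\gk{v}{\rho_2}.
\eeq
The last term tends to zero by the Cauchy-Schwarz inequality.
By the same inequality, the contribution of any set $S$ of frequencies to the integral is at most
\beq
\left[\int_S\f{\d\mu_{vv}}{s^2+\omega^2}\right]^{1/2}\left[\int_S\d\mu_{\rho_1\rho_1}\right]^{1/2}.
\eeq
For $|\omega|\leq\Lambda s$, the two brackets are at most $D(s)/s$ and $o(s)$.
For $|\omega|>\Lambda s$, they are at most $2D(\Lambda s)/(\Lambda s)$ and $O(s)$.
The integral is therefore $o(1)+O(\Lambda^{-1/2})$, and we have the second sum rule,
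\beq
\lim_{s\to0}\gk{v}{J}=\f{T}{2}.
\label{eq:sum2}
\eeq

\section{Establishing the exact fluctuation-dissipation relation}\label{sec:fdt}

\subsection{The relation in equilibrium}

The Green-Kubo heat conductance of the mirror is
\beq
K=\beta^2\lim_{s\to0}\int_0^\infty\d t\,\ee^{-st}\,C_q^+(t)=\beta^2\lim_{s\to0}\gk{q}{q}.
\eeq
We substitute $q=J-\eta_0v/2$ and use Eqs.~(\ref{eq:Ds}), (\ref{eq:sum1}) and~(\ref{eq:sum2}).
The limit exists, and
\beq
T^2K=T^2G_0-\f{\eta_0T}{2}+\f{\eta_0^2D}{4}=T^2\left(4G_0^2D-G_0\right).
\eeq
We have thus shown that, under assumptions~(i) and~(ii), every mirror described by Eq.~(\ref{eq:H}) obeys
\beq
\boxed{\;D=D_0\left(1+\f{K}{G_0}\right).\;}
\label{eq:main}
\eeq
Since $K$ is non-negative, we also have, in ordinary units,
\beq
D\geq\f{3\,\hbar\,c^2}{2\pi N\,k_{\rm B}T},
\label{eq:bound}
\eeq
with equality if and only if $K=0$.
No choice of mass or coupling makes a mirror diffuse more slowly than this.
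In particular, subdiffusion is impossible at finite temperature.

The result has a simple interpretation.
Eq.~(\ref{eq:q}) can be read as an overdamped Langevin equation, $\eta_0v=2J-2q$.
By Eq.~(\ref{eq:sum1}), the force $2J$ has the strength $\eta_0T$ that the linear theory assigns to ${\cal R}$.
The two sum rules together give $\gk{J}{q}\to0$.
The heat current therefore acts as a second, uncorrelated random force, which can only add to the diffusion.

\subsection{The relation for a driven mirror}\label{sec:driven}

Let us obtain the same relation in another way.
This argument does not use the form~(\ref{eq:H}), and so applies also to a point mirror defined by a boundary condition.
It assumes instead that a driven mirror reaches a steady state, in which it accumulates no energy, momentum or entropy, and that the response to weak driving is linear.

Let the radiation arriving from the left and the right have temperatures $T_{\rm L}$ and $T_{\rm R}$, and energy densities $e_{\rm L}$ and $e_{\rm R}$.
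Let a constant external force $F$ act on the mirror, and let $V$ be its mean velocity.
Denote by $\bar e_{\rm L}$ and $\bar e_{\rm R}$ the mean energy densities of the radiation leaving on the two sides, which need not be thermal.
Conservation of energy and momentum requires that
\begin{subequations}
\begin{align}
(1-V)(e_{\rm L}-\bar e_{\rm R})+(1+V)(e_{\rm R}-\bar e_{\rm L})+FV&=0,\\
(1-V)(e_{\rm L}-\bar e_{\rm R})-(1+V)(e_{\rm R}-\bar e_{\rm L})+F&=0,
\end{align}
\end{subequations}
so that
\beq
\bar e_{\rm R}=e_{\rm L}+\f{F}{2}\,\f{1+V}{1-V},\qquad
\bar e_{\rm L}=e_{\rm R}-\f{F}{2}\,\f{1-V}{1+V}.
\label{eq:out}
\eeq

To first order in $F$ and $\Delta T=T_{\rm L}-T_{\rm R}$, two steady states determine all the others.
In the first, $F$ is adjusted so that $V=0$, while the mirror remains free to fluctuate.
The heat current is then $q=e_{\rm L}-\bar e_{\rm L}\equiv G\,\Delta T$, which defines the conductance $G$ of the stalled mirror.
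Eq.~(\ref{eq:out}) gives $F=-2\,(G_0-G)\,\Delta T$.
The reduction of the force by the heat current is the counterpart of the momentum deficit of Ref.~\cite{fruleux}.
The second is the moving equilibrium state $\exp[-\beta(H-VP)]$.
It has $F=q=0$ and $T_{\rm L,R}=T/(1\mp V)$, so that $\Delta T=2TV$.
The linear relations that hold in both states are
\beq
4T\,(G_0-G)\,V=F+2\,(G_0-G)\,\Delta T,\qquad q=G\,(\Delta T-2TV).
\label{eq:onsager}
\eeq
Setting $\Delta T=0$, we read off the friction coefficient $\eta=F/V$, and Einstein's relation $D=T/\eta$ gives the diffusion constant:
\beq
\eta=4T\,(G_0-G),\qquad D=\f{D_0}{1-G/G_0}.
\label{eq:DG}
\eeq

The coefficient $K$ is the ratio $q/\Delta T$ when the external force cancels the difference of the equilibrium pressures, that is, when $F=-2G_0\Delta T$.
Eqs.~(\ref{eq:onsager}) give $K=GG_0/(G_0-G)$, so that Eq.~(\ref{eq:DG}) coincides with Eq.~(\ref{eq:main}).
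The distinction between $G$ and $K$ parallels that between the two-terminal conductance and Landauer's four-terminal one~\cite{landauer}.

As a check, take $N=1$ and an infinitely heavy mirror with reflection probability $R(\omega)$.
Then $G=\int_0^\infty(\d\omega/2\pi)\,\omega\,(1-R)\,\partial_Tn$, where $n=(\ee^{\beta\omega}-1)^{-1}$.
We find $\eta=4T\int_0^\infty(\d\omega/2\pi)\,\omega R\,\partial_Tn$, which is the result of Ref.~\cite{jaekel}.
Eq.~(\ref{eq:DG}) continues to hold when the scattering is inelastic and no such function $R(\omega)$ describes it.

\subsection{The drag at finite speed}

The bound extends beyond linear response.
Take $T_{\rm L}=T_{\rm R}=T$ and $0<V<1$.
Radiation moving in one direction with mean energy density $\bar e$ has an entropy density of at most $(\pi N\bar e/3)^{1/2}$, the thermal value~\cite{pendry}.
The entropy leaving the mirror cannot be less than the entropy arriving, and so $(1+V)\sqrt{\bar e_{\rm L}}+(1-V)\sqrt{\bar e_{\rm R}}\geq2\sqrt e$.
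With Eq.~(\ref{eq:out}) and $\zeta=F(1-V^2)/(2e)$, this becomes
\beq
\sqrt{(1+V)^2-\zeta}+\sqrt{(1-V)^2+\zeta}\geq2.
\eeq
The left hand side is strictly concave in $\zeta$, and equals $2$ at $\zeta=0$ and $\zeta=4V$.
Therefore
\beq
0\leq F\leq\f{2\pi NT^2}{3}\,\f{V}{1-V^2}.
\label{eq:drag}
\eeq
The upper limit is the thermal force found in Ref.~\cite{stargen} for a perfect mirror on a prescribed path.
It is the largest steady drag that the bath can exert on any mirror.

\section{Diffusion of the perfect mirror at finite temperature}\label{sec:ideal}

We now turn to a point mirror with the action $-m\int\d\tau$, on which the fields satisfy Dirichlet or Neumann conditions.
Here $m$ is the physical mass.
Eq.~(\ref{eq:linear}) has a runaway solution with a rate of about $6\pi m/N$, so this model is meaningful only as an expansion at low temperature.
The calculations of this section are accordingly perturbative.

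When the fields are integrated out, the closed-time-path action of the mirror is $N$ times a functional that contains $m$ and $N$ only through $m/N$.
Its loop expansion is thus an expansion in $1/N$ at fixed $a\equiv Nr/3$, and the tree approximation is Eq.~(\ref{eq:linear}).
Since $1/N=r/(3a)$, we can write
\beq
\f{D}{D_0}=1+r\,g_1(a)+r^2g_2(a)+\ldots.
\label{eq:loops}
\eeq
To second order in $r$, we need $g_1$ to first order in $a$, and $g_2(0)$.
The former follows from Eq.~(\ref{eq:DG}).
The latter follows from the limit $N\to0$ at fixed $r$, which we take to commute with the loop expansion, as is usual in such double expansions.
Both calculations yield $g_1(0)$, and so test one another.

\subsection{The heat conducted by recoil}

The advantage of Eq.~(\ref{eq:DG}) is that it gives the one-loop correction to $D$ from the linear theory alone.
In the stalled state, the heat current is the mean power $\langle vF_{\rm L}\rangle$ delivered by the field on the left, where
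\beq
F_{\rm L}=2e_{\rm L}+{\cal R}_{\rm L}-\tfrac12Z_{\rm L}*v+\ldots
\eeq
and the asterisk denotes a convolution in time.
At fixed $a$, we have $v=O(N^{-1/2})$ and ${\cal R}_{\rm L}=O(N^{1/2})$.
The omitted terms, of the types $Nv^2$ and $v\,{\cal R}_{\rm L}$, are $O(1)$ and do not affect the power at leading order.
The constant term does no work, as $\langle v\rangle=0$.

The two random forces are independent, with the symmetrized spectra $S_{\rm L,R}=\omega Z_{\rm L,R}\,(n_{\rm L,R}+1/2)$.
The velocity is $\widetilde v=Y(\widetilde{\cal R}_{\rm L}+\widetilde{\cal R}_{\rm R})$, where $Y^{-1}=(Z_{\rm L}+Z_{\rm R})/2-im\omega$.
Hence
\beq
q=\int_{-\infty}^\infty\f{\d\omega}{2\pi}\left[S_{\rm L}\,{\rm Re}\,Y-\f{Z_{\rm L}}{2}\,|Y|^2\,(S_{\rm L}+S_{\rm R})\right]
=\int_0^\infty\f{\d\omega}{2\pi}\,|Y|^2Z_{\rm L}Z_{\rm R}\;\omega\,(n_{\rm L}-n_{\rm R}),
\eeq
and
\beq
G=\int_0^\infty\f{\d\omega}{2\pi}\,\f{Z^2}{Z^2+m^2\omega^2}\;\omega\,\f{\partial n}{\partial T}.
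\eeq
This has the form of the heat current through a partly open channel.
Although no wave passes through the mirror, the pressure fluctuations on one side shake it, and it does work on the other side.
Frequencies near the runaway rate have exponentially small weight in the integral.

At this order, Eq.~(\ref{eq:DG}) gives $r\,g_1=G/G_0$.
With $\nu=\omega/(2\pi T)$, we find (see App.~\ref{app:int})
\beq
g_1(a)=\f{2}{\pi}\int_0^\infty\d\nu\,\f{a\,(1+\nu^2)^2}{a^2(1+\nu^2)^2+\nu^2}\,\f{\pi^2\nu^2}{\sinh^2(\pi\nu)}
=1-\f{19}{15}\,a+o(a).
\label{eq:g1}
\eeq

\subsection{The kinetic limit}

As $N\to0$ at fixed $r$, the relaxation time $m/\eta_0$ becomes long compared with both $\beta$ and $1/m$.
The mirror moves freely between rare changes of momentum, and its momentum distribution obeys a master equation.
The rates are the terms of the transition probability that are linear in $N$ and in the elapsed time.
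The influence action is a sum of contributions from the two sides, each proportional to $N$, so we may find the rates due to each side separately.

Suppose that the fields are present on the left only, and write $p=m\sinh\theta$.
The sum of the total energy and the total momentum is conserved.
The mirror contributes $m\,\ee^\theta$ to this sum, incident radiation of energy $E$ contributes $2E$, and reflected radiation contributes nothing.
Therefore $m\,\ee^\theta$ grows by exactly twice the incident energy, however many quanta take part (cf.\ Ref.~\cite{chung}).
A length $U\gg\beta$ of the incident beam has the partition function $\exp[\pi NU/(12\beta)]$, so that the part of its cumulant generating function linear in $U$ is
\beq
\ln\langle\ee^{i\lambda E}\rangle=\f{\pi NU}{12}\left(\f{1}{\beta-i\lambda}-\f1\beta\right)
=\f{\pi NU}{12}\int_0^\infty\d E\,\ee^{-\beta E}\left(\ee^{i\lambda E}-1\right).
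\eeq
This is the Poisson form of conformal energy statistics found by Bernard and Doyon~\cite{bernard}.
To first order in $N$, an energy in the range $\d E$ thus arrives with the probability $(\pi NU/12)\,\ee^{-\beta E}\,\d E$.
A freely moving mirror meets a length $U=(1-v)\,t$ of the beam in the time $t$.
Adding the mirror image of this process, and using $\pi NT/12=1/(8D_0)$, we obtain the generator
\beq
\cL\psi=\f{1}{8D_0}\left[(1-v)\,\Delta_+\psi+(1+v)\,\Delta_-\psi\right],\qquad
\Delta_\pm\psi=\beta\int_0^\infty\d E\,\ee^{-\beta E}\left[\psi(\theta_\pm)-\psi(\theta)\right],
\label{eq:gen}
\eeq
where $v=\tanh\theta$ and $\ee^{\pm\theta_\pm}=\ee^{\pm\theta}+2E/m$.

This process is relativistic and non-Gaussian, and yet its diffusion constant can be found exactly.
We show in App.~\ref{app:kin} that it satisfies detailed balance with respect to the distribution $\ee^{-\beta\varepsilon(p)}\d p$, and that the function
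\beq
\psi=D_0\left(\beta m\arcsin v+2v\right)
\label{eq:psi}
\eeq
obeys $\Delta_\pm\psi=\pm2D_0(1\mp v)$.
Consequently $\cL\psi=-v$, and $D=\int_0^\infty\d t\,\langle v\,\ee^{t\cL}v\rangle=\langle v\,\psi\rangle$.
An integration by parts in $p$ gives $\beta m\langle v\arcsin v\rangle=m\langle\partial_p\arcsin v\rangle=1-\langle v^2\rangle$.
Hence, for all $r$ in the kinetic limit,
\beq
D=D_0\left(1+\langle v^2\rangle\right).
\label{eq:kin}
\eeq
The same integration by parts gives
\beq
\langle v^2\rangle=r\left\langle(1+p^2/m^2)^{-3/2}\right\rangle=r-\tfrac32\,r^2+O(r^3),
\label{eq:v2}
\eeq
so that $g_1(0)=1$ and $g_2(0)=-3/2$.
The value of $g_1(0)$ agrees with Eq.~(\ref{eq:g1}).
As we have made no use of Eq.~(\ref{eq:DG}) here, this is an independent check on the exact relation.

\subsection{The mean-squared displacement and its limiting behavior}

Inserting these coefficients in Eq.~(\ref{eq:loops}), we obtain $D/D_0=1+r-(3/2+19N/45)\,r^2+o(r^2)$.
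For a single scalar field,
\beq
\boxed{\;D=\f{3}{2\pi T}\left[1+\f{T}{m}-\f{173}{90}\,\f{T^2}{m^2}+o\!\left(\f{T^2}{m^2}\right)\right].\;}
\label{eq:Dfinal}
\eeq

The solution~(\ref{eq:psi}) also controls the time dependence.
Let $\Gamma=D/\langle\psi^2\rangle$ and $\delta=\langle v^2\rangle\langle\psi^2\rangle/D^2-1$.
We show in App.~\ref{app:kin} that, in the kinetic limit and for all $t>0$,
\beq
1\leq\f{\sigma_z^2(t)}{2D\left[t-(1-\ee^{-\Gamma t})/\Gamma\right]}\leq1+\delta,
\label{eq:sandwich}
\eeq
where $\delta=r^2/6+O(r^3)$ and $\Gamma=\gamma\,[1-5r/2+O(r^2)]$.
At finite $N$, the only other correction of first order in $r$ would be a term of order $a$ in the tree approximation.
There is no such term at fixed $\gamma t$, because $Z(\omega)$ and $\omega\coth(\beta\omega/2)$ are even in $\omega$ and change by a relative amount $O(a^2)$ at $\omega\sim\gamma$.
For $N=1$ and fixed $\gamma t$, we therefore have
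\beq
\sigma_z^2(t)=\f{3\,(1+r)}{\pi T}\left[t-\f{1-\ee^{-\Gamma t}}{\Gamma}\right][1+o(r)],\qquad
\Gamma=\f{2\pi T^2}{3m}\left(1-\f{5r}{2}\right).
\label{eq:msd}
\eeq
The table compares the limits of this expression with those of the linear theory.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Limit & Linear theory~\cite{stargen} & To first order in $r$ & Remarks\\
\hline\hline
$\gamma t\ll1$ & $r\,t^2$ & $r\,(1-3r/2)\,t^2$ & Free relativistic flight\\
\hline
$\gamma t\gg1$ & $2D_0\,(t-\gamma^{-1})$ & $2D_0\,(1+r)\,[t-(1+5r/2)\,\gamma^{-1}]$ & Faster diffusion, reached later\\
\hline
\end{tabular}
\end{center}

\section{Discussion}\label{sec:disc}

We have shown that the diffusion of a mirror and the conduction of heat across it are governed by a single coefficient.
The relation~(\ref{eq:main}) involves no expansion in the velocity, the inverse mass or the coupling.
It identifies the diffusion constant of the linear theory as the smallest that any mirror can have, and measures the departure from it.
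For the perfect mirror, recoil opens a channel for heat with the conductance $G\simeq G_0T/m$, and raises $D$ by the fraction $T/m$.
In a real mirror, direct transmission adds to $G$.
If the transmission probability vanishes as $\omega^2$, its share is of relative order $T^2$, so that it competes with the second correction in Eq.~(\ref{eq:Dfinal}) but not with the first.

Our results do not all have the same status.
Eqs.~(\ref{eq:main}) and~(\ref{eq:bound}) are proved for the Hamiltonians~(\ref{eq:H}) from assumptions~(i) and~(ii), which we have not derived for a particular coupling.
Eqs.~(\ref{eq:DG}) and~(\ref{eq:drag}) assume the existence of steady states.
Eqs.~(\ref{eq:Dfinal}) and~(\ref{eq:msd}) are the leading terms of a perturbative expansion.
All of them concern $T>0$, and leave the logarithmic diffusion in the vacuum~\cite{stargen} untouched.

Finally, Eq.~(\ref{eq:kin}) shows that $D_0<D<2D_0$ for every mass in the kinetic limit.
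This resembles the two-sided bounds known for the classical gas~\cite{sinai,szasz}.
Whether an upper bound of this kind holds for an opaque quantum mirror beyond that limit remains open.

\appendix

\section{The ordering of the velocity}\label{app:star}

From $\ee^{-ikz}\,\varepsilon(p)=\varepsilon(p+k)\,\ee^{-ikz}$, we see that Eq.~(\ref{eq:star}) holds with
\beq
v\star\ee^{-ikz}=\int_0^1\d\xi\;\varepsilon'(p+\xi k)\,\ee^{-ikz}
=\left[v+k\int_0^1\d\xi\,(1-\xi)\,\varepsilon''(p+\xi k)\right]\ee^{-ikz}.
\eeq
Write $\varepsilon''(p)=\int\d\lambda\,\kappa(\lambda)\,\ee^{i\lambda p}$, where $\kappa$ is bounded and decays exponentially.
For $B[g]=\int\d y\,g(y)\,\cT^{0a}(z+y)$, we then have
\beq
v\star B[g]=v\,B[g]-i\int_0^1\d\xi\,(1-\xi)\int\d\lambda\,\kappa(\lambda)\,\ee^{i\lambda p}\,B[g'(\,\cdot+\xi\lambda)].
\eeq
Let $\|X\|^2=\langle X^\dagger X\rangle$.
This norm is invariant in time, and does not increase when $X$ is multiplied on the left by $v$ or by a unitary operator.
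It follows that
\beq
\|v\star B[g]-v\,B[g]\|\leq C\,\sup_b\|B[g'(\,\cdot+b)]\|,
\label{eq:starbound}
\eeq
where $C$ denotes a constant that does not depend on $g$.

\section{Estimating the remainders}\label{app:rem}

In this appendix, we prove Eqs.~(\ref{eq:rem}).
The terms without a star in Eqs.~(\ref{eq:rho}) have norms $O(s)$.
The remaining term is $v\star B$, with $B=B[g]$ and $g=-f'$ or $-\chi f'$.
The function $g$ vanishes across the mirror and is bounded by $Cs\,\ee^{-s|y|}$.
Its derivatives are $O(s)$ for $|y|<3\ell$, and are bounded by $Cs^2\ee^{-s|y|}$ elsewhere.
Expanding moments in cumulants and using assumption~(i), we get
\beq
\langle B^2\rangle=O(s),\qquad\langle B^4\rangle=O(s^2),\qquad\|B[g']\|=O(s),\qquad\|B[g'']\|=O(s).
\eeq
The last two estimates are uniform under translations of $g$.
As $B$ commutes with $H_{\rm int}$, Eqs.~(\ref{eq:cons}), (\ref{eq:star}) and~(\ref{eq:starbound}) give $\|\dot B\|=O(s)$ and $\|\rho-vB\|=O(s)$.
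Therefore $(\rho,\rho)\leq\|\rho\|^2=O(s)$, which is the first of Eqs.~(\ref{eq:rem}).

For the second, let a bar denote the average over the time interval $[0,\tau]$, with $\tau$ fixed.
Since $\|B(t)-B\|\leq t\,\|\dot B\|$ and $|v|\leq1$, we have $\|\bar\rho-\bar vB\|=O(s)$.
In terms of the Hilbert-Schmidt norm,
\beq
\|\bar vB\|=\|\bar vB\varrho^{1/2}\|_{\rm HS}\leq\|\bar v\,\varrho^{1/2}B\|_{\rm HS}+\|[B,\varrho^{1/2}]\|_{\rm HS}.
\eeq
The square of the first term is ${\rm Tr}\,(\bar v^2\varrho^{1/2}B^2\varrho^{1/2})\leq\langle\bar v^4\rangle^{1/2}\langle B^4\rangle^{1/2}$.
Moreover, $\langle\bar v^4\rangle\leq\langle\bar v^2\rangle=\sigma_z^2(\tau)/\tau^2$.
In an energy basis, the square of the second term is
\beq
\sum_{jk}|B_{jk}|^2\left(\sqrt{\varrho_j}-\sqrt{\varrho_k}\right)^2
\leq\f{\beta^2}{4}\sum_{jk}|B_{jk}|^2(E_j-E_k)^2(\varrho_j+\varrho_k)=\f{\beta^2}{2}\,\|\dot B\|^2=O(s^2).
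\eeq
Both inequalities are independent of the volume, and persist in the infinite volume limit.
We conclude that
\beq
\limsup_{s\to0}\f{\|\bar\rho\|^2}{s}\leq C\,\f{\sigma_z(\tau)}{\tau},
\eeq
with $C$ independent of $\tau$.
Averaging in time multiplies the spectral measure by $[\sin(\omega\tau/2)/(\omega\tau/2)]^2$, which exceeds $1/2$ for $|\omega|\leq1/\tau$.
As soon as $\Lambda s<1/\tau$, the weight of $\mu_{\rho\rho}$ in $|\omega|\leq\Lambda s$ is thus at most $2\|\bar\rho\|^2$.
By assumption~(ii), $\sigma_z(\tau)/\tau\to0$ as $\tau\to\infty$, and the second of Eqs.~(\ref{eq:rem}) follows.

\section{Evaluating the conductance integral}\label{app:int}

Put $W=(1+\nu^2)^2$ and $h=\pi^2\nu^2/\sinh^2(\pi\nu)$.
Subtracting $1=(2/\pi)\int_0^\infty\d\nu\,a/(a^2+\nu^2)$ from the integral in Eq.~(\ref{eq:g1}) gives
\beq
\f{g_1(a)-1}{a}=\f2\pi\int_0^\infty\d\nu\,\f{\nu^2(Wh-1)+a^2W(h-1)}{(a^2W+\nu^2)(a^2+\nu^2)}.
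\eeq
The integrand is bounded by the integrable function $(|Wh-1|+|h-1|)/\nu^2$, and tends to $(Wh-1)/\nu^2$ as $a\to0$.
We need the integrals
\beq
\int_0^\infty\d\nu\,\f{h-1}{\nu^2}=-\pi,\qquad
\int_0^\infty\d\nu\,h=\f{\pi}{6},\qquad
\int_0^\infty\d\nu\,\nu^2h=\f{\pi}{30}.
\eeq
The first has the primitive $1/\nu-\pi\coth(\pi\nu)$, and the others follow from $\sinh^{-2}x=4\sum_{k\geq1}k\,\ee^{-2kx}$.
The limit is therefore $2\,(-1+1/3+1/30)=-19/15$.

\section{Solving the master equation}\label{app:kin}

Let $b=\beta m/2$.
The equilibrium density in $\theta$ is proportional to $\cosh\theta\,\ee^{-2b\cosh\theta}$.
For $\theta'>\theta$, the rates of the jumps $\theta\to\theta'$ and $\theta'\to\theta$ contained in Eq.~(\ref{eq:gen}) are, up to a common constant,
\beq
\f{\ee^{\theta'-\theta}}{\cosh\theta}\,\exp\left[-b\,(\ee^{\theta'}-\ee^{\theta})\right],\qquad
\f{\ee^{\theta'-\theta}}{\cosh\theta'}\,\exp\left[-b\,(\ee^{-\theta}-\ee^{-\theta'})\right].
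\eeq
When multiplied by the density of the initial state, both become $\ee^{\theta'-\theta}\exp[-b\,(\ee^{\theta'}+\ee^{-\theta})]$.
This is detailed balance, and so $-\cL$ is self-adjoint and non-negative.

An integration by parts gives
\beq
\Delta_+\psi=\exp(b\,\ee^\theta)\int_\theta^\infty\d\theta'\,\exp(-b\,\ee^{\theta'})\,\psi'(\theta').
\eeq
For the function~(\ref{eq:psi}), we have $\psi'=2D_0\,(b\,{\rm sech}\,\theta+{\rm sech}^2\theta)$.
Since $1-v=\ee^{-\theta}\,{\rm sech}\,\theta$, the integrand is the derivative of $-2D_0\,(1-v)\exp(-b\,\ee^\theta)$.
Thus $\Delta_+\psi=2D_0(1-v)$, and the expression for $\Delta_-\psi$ follows by parity.

Let $\d w(\lambda)$ be the spectral measure of $-\cL$ associated with $\psi$, normalized to unit weight.
Because $v=-\cL\psi$, its mean is $\Gamma$, its variance is $\delta\,\Gamma^2$, and
\beq
\sigma_z^2(t)=2\int_0^t\d t'\,(t-t')\,\langle v\,\ee^{t'\cL}v\rangle
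=2\langle\psi^2\rangle\int\d w(\lambda)\,\varphi(\lambda t),\qquad\varphi(x)=x-1+\ee^{-x}.
\eeq
For $x\geq0$ and $x_0=\Gamma t$, Taylor's formula with the integral remainder gives
\beq
0\leq\varphi(x)-\varphi(x_0)-(x-x_0)\,\varphi'(x_0)\leq\left(\f{x}{x_0}-1\right)^2\left[1-(1+x_0)\,\ee^{-x_0}\right].
\eeq
The square bracket is at most $\varphi(x_0)$, since both vanish at the origin and $x_0\ee^{-x_0}\leq1-\ee^{-x_0}$.
Integrating against $\d w$ proves Eq.~(\ref{eq:sandwich}).

Lastly, $\delta$ is the ratio of the squared norms of the parts of $\psi$ orthogonal and parallel to $v$.
For small $r$, the velocity is nearly Gaussian with variance $r$, and $\psi\propto v+v^3/6+\ldots$.
The orthogonal part is then $(v^3-3rv)/6$, so that $\delta=r^2/6+O(r^3)$.
The expansion of $\Gamma=\langle v^2\rangle/[(1+\delta)D]$ follows from Eqs.~(\ref{eq:kin}) and~(\ref{eq:v2}), with $\gamma=r/D_0$.

\end{document}
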